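\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cyl}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Unduloids and the periodic fractional perimeter]{Unduloids minimise the periodic fractional perimeter in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets in $\R^n$ that are periodic in one direction and have least fractional perimeter for their volume per period. It has been open whether a nonlocal unduloid can solve this problem. We show that it can, for every order $s\in(0,1)$, once $n$ exceeds an absolute constant. In these dimensions a straight cylinder is a minimiser precisely when it is linearly stable, and it is then the only one. We also locate the other change of shape. For period $2\pi$, the minimisers are arrays of drops when the mean radius is below $\pi-o(1)$, and unduloids from $\pi+o(1)$ up to the critical radius, which is asymptotic to $\sqrt n$.
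\end{abstract}

\maketitle

\section{Introduction}
Let $s\in(0,1)$ and $n=d+1$, and write points of $\R^n$ as $z=(y,x)\in\R^d\times\R$. For a measurable set $E$ that is $2\pi$-periodic in $x$, the periodic fractional perimeter is
\begin{equation}\label{Def}
\Per(E)=\K(E_0,\R^n\setminus E),\qquad \K(A,A')=c_{n,s}\int_A\int_{A'}\frac{dz\,dz'}{|z-z'|^{n+s}},
\end{equation}
where $E_0=E\cap\{|x|<\pi\}$ and $c_{n,s}$ is a normalising constant. We define the mean radius $R$ of $E$ by $|E_0|=2\pi\omega_dR^d$, with $\omega_d$ the volume of the unit $d$-ball. A minimiser is a set with least $\Per$ for its mean radius. One competitor is the cylinder $\Cyl_R=\{|y|<R\}$.

For the classical perimeter this is the isoperimetric problem in a slab. Athanassenas \cite{Ath} and Vogel \cite{Vog} showed that only spheres and cylinders occur when $n=3$. Pedrosa and Ritor\'e \cite{PR} extended this to $n\leq8$, and found that for $n\geq10$ unduloids are the solutions at some volumes. By a bifurcation analysis at fixed volume, Hartley \cite{Har} showed that the unduloids close to the critical cylinder are stable under axially symmetric perturbations when $n\geq12$.

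The study of minimisers of the fractional perimeter goes back to \cite{CRS}. Periodic hypersurfaces with constant nonlocal mean curvature were obtained by bifurcation from cylinders in \cite{CFSW} for $n=2$ and in \cite{CFW} for higher $n$. A variational approach was begun by D\'avila, del Pino, Dipierro and Valdinoci \cite{DPDV}, who used a related functional and expected cylinders to minimise at large volumes. For \eqref{Def}, Cabr\'e, Csat\'o and Mas proved the following.

\begin{theorem}[\cite{CCM}]\label{Exist}
A minimiser exists for every $R>0$. Up to a translation and a null set, each minimiser has the form $\{|y|<r(x)\}$, where $r\geq0$ is even, $2\pi$-periodic and nonincreasing on $(0,\pi)$.
\end{theorem}

We call such a set an \emph{unduloid} if $r$ is not constant and $\inf r>0$, and an \emph{array of drops} if $r$ vanishes near $\pi$. Theorem \ref{Exist} does not say which shapes occur at which volumes. In particular, to our knowledge no minimising unduloid has been found for any $n$ and $s$. The aim of this paper is to answer the question in high dimensions. We write $R_c=R_c(n,s)$ for the radius, defined by \eqref{Rc} below, at which the second variation of the cylinder in the direction $\cos x$ changes sign.

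\begin{theorem}\label{CylThm}
There exists $n_0$ such that, for all $n\geq n_0$ and $s\in(0,1)$, the cylinder $\Cyl_R$ is a minimiser if and only if $R\geq R_c$. In that case it is the only minimiser up to translation. Furthermore, $R_c/\sqrt n\to1$ as $n\to\infty$, uniformly in $s$.
\end{theorem}

\begin{theorem}\label{ShapeThm}
For each $\delta\in(0,1)$ there exists $n_1$ such that, for all $n\geq n_1$ and $s\in(0,1)$:
\begin{enumerate}
\item if $\pi+\delta\leq R<R_c$, every minimiser is an unduloid;
\item if $R\leq\pi-\delta$, every minimiser is an array of drops.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ContCor}
Fix $n\geq n_0$ and $s$. As $R\uparrow R_c$, the minimisers, normalised as in Theorem \ref{Exist}, converge to $\Cyl_{R_c}$ in measure on each period.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The number $n_0$ comes from a compactness argument and is not explicit. We make no claim about low dimensions or about the window $|R-\pi|<\delta$.
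\item The proof of Theorem \ref{CylThm} lets $n\to\infty$ and arrives at the logarithmic Sobolev inequality on the circle. The corresponding limit of the classical soap film equation is used formally in \cite{ESSTT}. The limit cannot decide the problem at exactly $R=R_c$, so we also expand the energy to fourth order at fixed volume. This is the variational form of the computation made for the mean curvature in \cite{Har}.
\end{enumerate}
\end{remark}

In Section \ref{SecRed} we rewrite the problem in terms of the volumes of the slices. Section \ref{SecBand} bounds the energy from below on bands of values, using the dyadic truncation of \cite{BCLS}. Section \ref{SecCrit} proves Theorem \ref{CylThm} and Corollary \ref{ContCor}, and Section \ref{SecShape} proves Theorem \ref{ShapeThm}. The kernel computations are in Appendix \ref{App}. Throughout, $d$ is large, and the constants $C,c>0$ and all limits as $d\to\infty$ are uniform in $s$.

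\section{Reducing the Functional}\label{SecRed}
Let $p^k_t$ be the heat kernel of $\R^k$ and put $c_s=\frac{s}{2\Gamma(1-s/2)}$. We normalise by
\begin{equation}\label{Heat}
c_{k,s}|z|^{-k-s}=c_s\int_0^\infty p_t^k(z)\,t^{-1-s/2}\,dt.
\end{equation}
The fractional perimeter of a set $G\subset\R^k$ of finite measure is then $P_k(G)=\langle1_G,(-\Delta)^{s/2}1_G\rangle$. Balls minimise $P_k$ at fixed volume \cite{FS}, and a ball $B$ of radius $\rho$ has $P_k(B)=\gamma_k\rho^{-s}|B|$. Plancherel's theorem gives $\gamma_k=k\int_0^\infty J_{k/2}(t)^2t^{s-1}dt$, so by the Weber--Schafheitlin integral \cite[\S13.41]{Wat},
\begin{equation}\label{Gam}
\bar\gamma_k:=\Big(1-\frac sk\Big)\gamma_k=\frac{2^s\,\Gamma(1-s)}{\Gamma(1-s/2)^2}\,\frac{\Gamma(\frac{k+s}2)}{\Gamma(\frac{k-s}2)}.
\end{equation}
The derivative of $P_k(B)$ with respect to $|B|$ is $\bar\gamma_k\rho^{-s}$. Since $\bar\gamma_d\leq\bar\gamma_n\leq\bar\gamma_{d+2}=\frac{d+s}{d-s}\bar\gamma_d$,
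\begin{equation}\label{GamComp}
\bar\gamma_d\leq\gamma_d,\ \bar\gamma_n,\ \gamma_n\leq(1+Cs/d)\,\bar\gamma_d.
\end{equation}

\begin{lemma}\label{Scale}
Let $E^\theta=\{(\theta y,x):(y,x)\in E\}$. Then $\theta^{s-d}\Per(E^\theta)$ is nondecreasing in $\theta$, while $\theta^{-d}\Per(E^\theta)$ is nonincreasing.
\end{lemma}

\begin{proof}
With the unitary Fourier transform on $\R^d\times(\R/2\pi\mathbb Z)$,
\[
\Per(E^\theta)=\theta^d\sum_{k\in\mathbb Z}\int_{\R^d}\big(\theta^{-2}|\zeta|^2+k^2\big)^{s/2}\,|\widehat{1_E}(\zeta,k)|^2\,d\zeta.\qedhere
\]
\end{proof}

For $E=\{|y|<r(x)\}$ as in Theorem \ref{Exist} we call $m=(r/R)^d$ its \emph{profile}. Thus $\fint m=1$. Averages, norms and measures on the circle always refer to $dx/2\pi$. We set
\[
\eps=\frac{R^2}{d^2},\qquad\sigma=\frac sd,\qquad\Theta=\frac{s\bar\gamma_d}{2c_sd^s},\qquad
\Psi(m)=\frac{1+(1-\sigma)(m-1)-m^{1-\sigma}}{\sigma(1-\sigma)}.
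\]
Then $\Psi\geq0$ and $\Psi'(m)\leq\log m$. As $d\to\infty$, $\Psi(m)\to m\log m-m+1$ locally uniformly on $[0,\infty)$.

Let $U=\frac14|e-e'|^2$, where $e,e'$ are independent uniform unit vectors in $\R^d$, and define
\begin{align}
\beta(\tau)&=\omega_d\Big(\frac{d^2}{4\pi\tau}\Big)^{d/2}\E\exp(-d^2U/\tau),\label{Beta}\\
\kappa_\tau(\mu,\mu')&=\frac{\beta\big(\tau(\mu\mu')^{-1/d}\big)}{\sqrt{\mu\mu'}}\exp\Big(-\frac{d^2(\mu^{1/d}-\mu'^{1/d})^2}{4\tau}\Big).\label{Kappa}
\end{align}
We also put
\[
\Lambda=\int_0^\infty\tau^{-s/2}\beta(\tau)\,d\tau,\qquad d\varpi=\Lambda^{-1}\tau^{-s/2}\beta(\tau)\,d\tau,\qquad\chi(\tau)=-\frac{\tau\beta'(\tau)}{d\,\beta(\tau)}.
\]
The next lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{Kernel}
The function $\beta$ is decreasing and convex. Moreover:
\begin{itemize}
\item $1-\tau/4\leq\sqrt{4\pi\tau}\,\beta(\tau)\leq1$, and $\sqrt{4\pi\tau}\,\beta(\tau)\to e^{-\tau/4}$ uniformly as $d\to\infty$;
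\item $\Lambda/\Theta\to1$ as $d\to\infty$, and $\Theta\geq c/(1-s)$;
\item $\int\tau\,d\varpi\leq C$, and $\varpi((0,u))\geq c\sqrt u$ for $u\leq1$;
\item $0\leq\chi\leq\frac12$ and $\int\chi\,d\varpi\leq1/d$.
\end{itemize}
\end{lemma}

Write $D_hg(x)=g(x+h)-g(x)$, and let $\E_\tau$ be the expectation over a centred Gaussian $h$ of variance $2\eps\tau$. With $J(x,h)$ the interval between $m(x)$ and $m(x+h)$, define
\begin{equation}\label{IDef}
\I(m)=\frac\Lambda2\int_0^\infty\E_\tau\fint\Big(\iint_{J(x,h)^2}\kappa_\tau\,d\mu\,d\mu'\Big)\frac{d\varpi(\tau)}{\tau\beta(\tau)}.
\end{equation}

\begin{lemma}\label{Reduce}
If $E$ has mean radius $R$ and profile $m$, then
\begin{equation}\label{Split}
\frac{\Per(E)}{|E_0|}=\frac{\gamma_d}{R^s}\fint m^{1-\sigma}+\frac{c_sd^s}{R^s}\,\I(m)
=\frac{\gamma_d}{R^s}+\frac{c_sd^s}{R^s}\Big(\I(m)-\frac{2\Theta}d\fint\Psi(m)\Big).
\end{equation}
In particular the profile of a minimiser satisfies
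\begin{equation}\label{Basic}
\I(m)\leq\frac{2\Theta}d\fint\Psi(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_x$ be the indicator function of the slice of $E$ at $x$. By \eqref{Heat}, the factorisation $p_t^n=p_t^d\otimes p_t^1$ and periodicity,
\begin{multline}\label{Slices}
\Per(E)=\int_{-\pi}^\pi\langle\phi_x,(-\Delta)^{s/2}\phi_x\rangle\,dx\\
+\frac{c_s}2\int_0^\infty\!\!\int_{-\pi}^\pi\int_\R p_t^1(h)\big\langle\phi_{x+h}-\phi_x,e^{t\Delta}(\phi_{x+h}-\phi_x)\big\rangle\,dh\,dx\,\frac{dt}{t^{1+s/2}}.
\end{multline}
The first term is $|E_0|\gamma_dR^{-s}\fint m^{1-\sigma}$. In the second, $|\phi_{x+h}-\phi_x|$ is the indicator of an annulus. The average of $p_t^d(y-y')$ over $|y|=\rho$, $|y'|=\rho'$ is
\[
(4\pi t)^{-d/2}e^{-(\rho-\rho')^2/4t}\,\E\,e^{-\rho\rho'U/t}.
\]
For $t=\eps\tau$, $\rho=R\mu^{1/d}$ and $\rho'=R\mu'^{1/d}$ this equals $\kappa_\tau(\mu,\mu')/(\omega_dR^d)$. The first equality in \eqref{Split} follows, and the second uses $\fint m=1$.
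\end{proof}

For $m=1+a\cos x$, dominated convergence shows that as $a\to0$
\[
\I(m)-\frac{2\Theta}d\fint\Psi(m)=\frac{a^2}2\Big(\lambda-\frac\Theta d\Big)+o(a^2),\qquad\lambda:=\Lambda\int\frac{1-e^{-\eps\tau}}\tau\,d\varpi.
\]
The number $\lambda$ increases strictly from $0$ to $\infty$ with $R$. We define $R_c$ by
\begin{equation}\label{Rc}
\lambda=\Theta/d.
\end{equation}
Lemma \ref{Kernel} gives $\eps\Lambda(1-C\eps)\leq\lambda\leq\eps\Lambda$, so $\eps d\to1$ at $R=R_c$. We have proved the easy part of Theorem \ref{CylThm}.

\begin{corollary}\label{Unstable}
For $R<R_c$ the cylinder $\Cyl_R$ is not a minimiser, and $R_c/\sqrt n\to1$ as $n\to\infty$.
\end{corollary}

\section{Estimates on Bands}\label{SecBand}
The integrand of $\I$ is quadratic for small increments of $m$ but only linear for large ones. We model it by the convex function $H(u)=u^2$ for $|u|\leq1$ and $H(u)=2|u|-1$ otherwise. Define $H_\ell(u)=\ell^2H(u/\ell)$ and
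\[
\Hh_\tau(g)=\E_\tau\fint H\Big(\frac{D_hg}{\sqrt\tau}\Big),\qquad
\|g\|_T^2=\sum_{k\in\mathbb Z}\frac{1-e^{-\eps Tk^2}}{\eps T}|\hat g_k|^2.
\]
We shall also meet $\Phi_L(u)=\int_0^u\int_0^ue^{-L(v-v')^2}dv\,dv'$. Since $\Phi_L''(u)=2e^{-Lu^2}$,
\begin{equation}\label{PhiH}
\Phi_L\geq e^{-L\ell^2}H_\ell\qquad\text{for every }\ell>0.
\end{equation}

\begin{lemma}\label{Huber}
\begin{enumerate}
\item If $\tau\leq T$ and $\operatorname{osc}g\leq\frac12\sqrt T$, then $\Hh_\tau(g)\geq2\eps\|g\|_T^2$.
\item If $0\leq g\leq1$ and $g$ vanishes outside a set of measure $w\leq\frac12$, then
\[
\int_0^1\Hh_\tau(g)\,d\varpi\geq c\log(1+\eps/w^2)\,\|g\|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $j\geq1$, the function $D_{jh}g/j$ is an average of translates of $D_hg$. Jensen's inequality gives $\Hh_\tau\geq\Hh_{j^2\tau}$. So whenever $\tau\leq\bar\tau$, there is $\tau'\in[\bar\tau/4,\bar\tau]$ with $\Hh_\tau\geq\Hh_{\tau'}$. We also have
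\[
\E_{\tau'}\fint(D_hg)^2=2\sum(1-e^{-\eps\tau'k^2})|\hat g_k|^2.
\]
For (1) take $\bar\tau=T$, so that the argument of $H$ lies in $[-1,1]$.

For (2), note that $|\hat g_k|^2\leq w\|g\|^2$. The modes with $|k|<\max(1,\lfloor1/4w\rfloor)$ therefore carry at most half of $\|g\|^2$, and
\[
\E_{\tau'}\fint(D_hg)^2\geq c\min(1,\eps\tau'/w^2)\|g\|^2.
\]
For $\tau\leq1$ take $\bar\tau=\max(\tau,\min(1,w^2/\eps))$. As $H(u/\sqrt{\tau'})\geq u^2/\sqrt{\tau'}$ for $|u|,\tau'\leq1$, we obtain
\[
\Hh_\tau(g)\geq c\,\bar\tau^{-1/2}\min(1,\eps/w^2)\|g\|^2.
\]
The right hand side is nonincreasing in $\tau$. By the third point of Lemma \ref{Kernel}, its integral against $\varpi$ over $(0,1)$ is at least its integral against $c\tau^{-1/2}d\tau$. This gives (2).
\end{proof}

For an interval $V$, let $\I_V$ be defined by \eqref{IDef} with $J(x,h)\cap V$ in place of $J(x,h)$. Since $\kappa_\tau\geq0$, the quantity $\I_V$ is superadditive over non-overlapping intervals. Let $w(\mu)$ be the measure of $\{m>\mu\}$, so that $w(\mu)\leq1/\mu$.

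\begin{lemma}\label{Band}
If $\mu\geq\frac14$ and $0<w(\mu)\leq\frac12$, then
\[
\I_{[\mu,2\mu]}(m)\geq c\Lambda\,\mu\,w(2\mu)\log\big(1+\eps/w(\mu)^2\big).
\]
\end{lemma}

\begin{proof}
Let $\tau\leq1$ and $\tau'=\tau\mu^{-2/d}\leq2\tau$. For $v,v'\in[1,2]$, equation \eqref{Kappa} gives
\[
\kappa_\tau(\mu v,\mu v')\geq\frac c{\mu\sqrt{\tau'}}\,e^{-(v-v')^2/4\tau'}.
\]
Suppose $J\subset[\mu,2\mu]$ has length $\mu u$. By \eqref{PhiH}, and because $tH(u/t)$ is nonincreasing in $t$,
\[
\iint_{J^2}\kappa_\tau\geq c\mu\sqrt{\tau'}H(u/\sqrt{\tau'})\geq c\mu\,\tau\beta(\tau)H(u/\sqrt\tau).
\]
Now apply Lemma \ref{Huber}(2) to $g=\min(1,(m/\mu-1)_+)$.
\end{proof}

Put $M_j=2^jw(2^j)$ and $S_i=\sum_{j\geq i}jM_j$ for $i\geq2$. Then $\sum M_j\leq2$, and summing Lemma \ref{Band} gives
\begin{equation}\label{Dyadic}
\sum_{j\geq2}M_j\log\big(1+\eps/w(2^{j-1})^2\big)\leq\frac C\Lambda\,\I_{[2,\infty)}(m),
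\end{equation}
where terms with $M_j=0$ are omitted. As $w(2^{j-1})\leq2^{1-j}$, the sum $S_2$ is finite whenever \eqref{Basic} holds. The layer cake formula gives
\begin{equation}\label{Tail}
\fint\Big(\Psi(m)-\Psi(\min(m,2^i))+(m-2^i)_+\Big)\leq CS_i.
\end{equation}
Finally, if $\eps\leq1/K$ and $X\geq K^2$, then $\eps^{-1}\log(1+\eps X)\geq K\log(1+X/K)\geq\frac K2\log X$. Hence \eqref{Dyadic} implies
\begin{equation}\label{Small}
S_i\leq\frac CK\,\frac{\I_{[2,\infty)}(m)}{\eps\Lambda}\qquad\text{if }\eps\leq\frac1K\text{ and }w(2^{i-1})\leq\frac1K.
\end{equation}

Our last estimate separates the first Fourier mode with no loss at second order.

\begin{lemma}\label{Sinusoid}
Let $\ell^2=\frac1{40}$. If $\phi=A\cos(x-x_0)$ and $\psi$ is bounded with $\fint\phi\psi=0$, then
\[
\fint\Phi_2(\phi+\psi)\geq\fint\Big(\phi^2-C\phi^4+\frac34H_\ell(\psi)\Big).
\]
\end{lemma}

\begin{proof}
Suppose $|A|\leq\ell$. As $\Phi_2''\geq0$, with $\Phi_2''\geq2e^{-1/5}$ on $[-2\ell,2\ell]$,
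\[
\Phi_2(\phi+\psi)\geq\Phi_2(\phi)+\Phi_2'(\phi)\psi+e^{-1/5}H_\ell(\psi).
\]
Here $\Phi_2(\phi)\geq\phi^2-\phi^4$ and
\[
|(\Phi_2'(\phi)-2\phi)\psi|\leq2|\phi|^3|\psi|\leq\phi^4+2\ell^2H_\ell(\psi).
\]
The claim follows since $e^{-1/5}-\frac1{20}>\frac34$.

Suppose instead $|A|>\ell$. The subadditivity of $\sqrt H$ gives $H_\ell(\psi)\leq\frac54H_\ell(\phi+\psi)+5\phi^2$. By \eqref{PhiH} we get $\Phi_2(\phi+\psi)\geq\frac34H_\ell(\psi)-4\phi^2$, and now $\fint\phi^2\leq C\fint\phi^4$.
\end{proof}

\section{The Critical Cylinder}\label{SecCrit}
The main step towards Theorem \ref{CylThm} is the following rigidity statement.

\begin{theorem}\label{Rigid}
If $d$ is large enough, $s\in(0,1)$ and $R=R_c$, then $m\equiv1$ is the only profile that satisfies \eqref{Basic}.
\end{theorem}

\begin{proof}
Suppose not. Then there are nonconstant profiles along a sequence $d\to\infty$, with $s$ allowed to vary, such that
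\begin{equation}\label{Contra}
\frac{\I(m)}{4\lambda}\leq\frac12\fint\Psi(m).
\end{equation}
Along it $\eps\to0$ and $\eps\Lambda/\lambda\to1$. Write $f=\sqrt m$. In the variables $u=\sqrt\mu$, $u'=\sqrt{\mu'}$,
\begin{equation}\label{RootKernel}
\kappa_\tau\,d\mu\,d\mu'=4\beta\big(\tau(uu')^{-2/d}\big)\exp\Big(-\frac{d^2(u^{2/d}-u'^{2/d})^2}{4\tau}\Big)du\,du'.
\end{equation}

\emph{Step 1: a subsequence of the profiles tends to $1$.}
Given $K$, choose $i$ with $2^{i-1}\geq K$. Then \eqref{Small} and \eqref{Contra} give $S_i\leq CK^{-1}\fint\Psi(m)$ for large $d$. Using this in \eqref{Tail} for one large $K$ shows that $\fint\Psi(m)$ is bounded. Using it for every $K$ shows that the tails in \eqref{Tail} are uniformly small. The profiles are monotone on $(0,\pi)$, so a subsequence of $f$ converges almost everywhere to some $f_\infty$, with
\[
\fint f_\infty^2=1,\qquad\fint\Psi(m)\to\fint f_\infty^2\log f_\infty^2.
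\]

Fix $\eta,\ell\in(0,1)$ and $T\geq4(\eta\ell)^{-2}$, and let $f^\eta$ be the truncation of $f$ to $[\eta,1/\eta]$. Put $L=\eta^{-2}$. For $u,u'$ in this interval and $\tau\leq T$, the density in \eqref{RootKernel} is at least $(4-o(1))\beta(\tau)e^{-L(u-u')^2/\tau}$. By \eqref{PhiH} and Lemma \ref{Huber}(1),
\begin{align*}
\I(m)&\geq(2-o(1))\Lambda\int_0^T\E_\tau\fint\Phi_L\Big(\frac{D_hf^\eta}{\sqrt\tau}\Big)d\varpi\\
&\geq(4-o(1))\,\eps\Lambda\,e^{-L\ell^2}\Big(1-\frac CT\Big)\|f^\eta\|_T^2.
\end{align*}
Let $d\to\infty$, $T\to\infty$, $\ell\to0$ and $\eta\to0$, in this order. We find that $f_\infty\in H^1$ and
\[
\fint f_\infty'^2\leq\frac12\fint f_\infty^2\log f_\infty^2.
\]
Weissler's inequality \cite{Wei} states that $\frac12\fint F^2\log F^2\leq\sum|k||\hat F_k|^2$ whenever $\fint F^2=1$. Hence $f_\infty$ is a trigonometric polynomial of degree at most one, and it minimises $\fint(F'^2-\frac12F^2\log F^2)$ under this constraint, with value zero. Where $f_\infty>0$ we therefore have
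\[
f_\infty\log f_\infty=-f_\infty''=f_\infty-\fint f_\infty.
\]
So $f_\infty$ takes finitely many values, and by continuity $f_\infty\equiv1$.

\emph{Step 2: a lower bound for $\I$.}
Let $v$ be the truncation of $f-1$ to $[-\frac1{10},\frac1{10}]$, and write
\[
v=a\cos x+p,\qquad p=v_0+g,\qquad N=a^4+\|p\|^2,
\]
where $v_0$ is constant and $g$ contains only the modes $|k|\geq2$. By Step 1, $\|v\|\to0$. Define $G_\tau$ on $[-\frac1{10},\frac1{10}]$ by
\[
G_\tau(0)=0,\qquad G_\tau'(t)=\Big(1-d\,\chi(\tau)\big((1+t)^{-4/d}-1\big)\Big)^{1/2}.
\]
Since $0\leq\chi\leq\frac12$, we have $\frac34\leq G_\tau'^2\leq\frac54$ and
\begin{equation}\label{GExp}
G_\tau(t)=t+\chi(\tau)\big(t^2+O(|t|^3)\big).
\end{equation}
Let $u=1+t$ and $u'=1+t'$ lie in $[\frac9{10},\frac{11}{10}]$. The convex function $\beta$ lies above its tangent at $\tau$, and $(uu')^{-2/d}\leq\frac12(u^{-4/d}+u'^{-4/d})$. Thus
\[
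\beta\big(\tau(uu')^{-2/d}\big)\geq\tfrac12\beta(\tau)\big(G_\tau'(t)^2+G_\tau'(t')^2\big)\geq\beta(\tau)G_\tau'(t)G_\tau'(t').
\]
Also $\frac{d^2}4(u^{2/d}-u'^{2/d})^2\leq2(G_\tau(t)-G_\tau(t'))^2$. Changing variables in \eqref{RootKernel},
\begin{equation}\label{BandLow}
\I_{[0,2]}(m)\geq2\Lambda\int_0^\infty\E_\tau\fint\Phi_2\Big(\frac{D_h(G_\tau\circ v)}{\sqrt\tau}\Big)d\varpi.
\end{equation}

Decompose $G_\tau\circ v$ as a constant plus $a_\tau\cos x+g_\tau$, with $g_\tau$ in the modes $|k|\geq2$. Because $\fint\cos^3x=0$, equation \eqref{GExp} gives $|a_\tau-a|\leq C\chi(|a|\|p\|+\|p\|^2+|a|^3)$ and $\|g_\tau-g\|\leq C\chi\sqrt N$. Consequently
\begin{equation}\label{Modes}
a_\tau^2\geq a^2-C\chi N,\qquad a_\tau^4\leq CN,\qquad\|g_\tau\|^2\geq\|g\|^2-C\chi N.
\end{equation}
Fix $T\geq160$ with $\varpi((0,T))\geq\frac9{10}$ along the sequence, and set $Y=\int_0^T\|g_\tau\|_T^2\,d\varpi$. We apply Lemma \ref{Sinusoid} in \eqref{BandLow} with $\phi=a_\tau D_h\cos/\sqrt\tau$ and $\psi=D_hg_\tau/\sqrt\tau$. Here
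\[
\E_\tau\fint\phi^2=a_\tau^2\,\frac{1-e^{-\eps\tau}}\tau,\qquad\E_\tau\fint\phi^4\leq Ca_\tau^4\eps^2.
\]
The term in $\psi$ is bounded by Lemma \ref{Huber}(1), as $\operatorname{osc}g_\tau\leq1$. Using \eqref{Modes} and $\int\chi\,d\varpi\leq1/d$, we arrive at
\begin{equation}\label{Lower}
\frac{\I(m)}{4\lambda}\geq\frac{a^2}2+\frac34Y+W-o(N),\qquad W:=\frac{\I_{[2,\infty)}(m)}{4\lambda}.
\end{equation}
The weights in $\|\cdot\|_T^2$ increase with $|k|$ and tend to $k^2$, so also
\begin{equation}\label{Gap}
Y\geq3.6\|g\|^2-o(N).
\end{equation}

\emph{Step 3: the cost of truncating.}
Let $\Omega=\{|f-1|>\frac1{10}\}$ and $\mathcal E=|\Omega|+S_2$. We claim that
\begin{equation}\label{Err}
\mathcal E=o(Y+W).
\end{equation}
Since $w(2)\to0$, \eqref{Small} gives $S_2=o(W)$. On $\Omega$ we have $|G_\tau\circ v|\geq\frac1{12}$. For fixed $K$, the part of $G_\tau\circ v$ in the modes $|k|\leq K$ tends to zero uniformly in $x$ and $\tau$. Hence for large $d$
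\[
|\Omega|\leq C\sum_{|k|>K}|(\hat g_\tau)_k|^2\leq CK^{-2}\|g_\tau\|_T^2.
\]
Integrating in $\tau$ proves \eqref{Err}. Note also that $\mathcal E\to0$.

\emph{Step 4: an upper bound for $\fint\Psi(m)$.}
The function $t\mapsto\frac12\Psi((1+t)^2)$ has negative fourth derivative, so it is at most its Taylor polynomial $t^2+\frac{1-2\sigma}3t^3$. With \eqref{Tail} this gives
\[
\frac12\fint\Psi(m)\leq\fint\Big(v^2+\frac{1-2\sigma}3v^3\Big)+C\mathcal E,\qquad\fint(1+v)^2=1+O(\mathcal E).
\]
The second relation is the volume constraint, and it yields $v_0=-\frac14a^2+O(\|p\|^2+\mathcal E)$. Therefore
\[
v_0^2=\frac{a^4}{16}+o(N+\mathcal E),\qquad\frac{a^2v_0}2=-\frac{a^4}8+o(N+\mathcal E),\qquad N\leq C(a^4+\|g\|^2+\mathcal E).
\]
Next, $\fint v^2=\frac12a^2+v_0^2+\|g\|^2$ and
\begin{align*}
\frac13\fint v^3&=a^2\fint p\cos^2x+\fint p^2\Big(a\cos x+\frac p3\Big)\\
&\leq\frac{a^2v_0}2+\frac{a^2\|g\|}{\sqrt8}+\Big(\frac1{30}+o(1)\Big)(v_0^2+\|g\|^2).
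\end{align*}
As $a^2\|g\|/\sqrt8\leq\|g\|^2+a^4/32$, we conclude that for large $d$
\begin{equation}\label{Upper}
\frac12\fint\Psi(m)\leq\frac{a^2}2+2.1\|g\|^2-\frac{a^4}{50}+C\mathcal E.
\end{equation}

We now insert \eqref{Lower} and \eqref{Upper} into \eqref{Contra}, apply \eqref{Gap} to $\frac23Y$, and absorb the errors by \eqref{Err}. The terms $a^2/2$ cancel, and for large $d$ we are left with
\[
\frac{\|g\|^2}5+\frac{a^4}{100}+\frac Y{20}+\frac W2\leq0.
\]
So $v$ is constant and $|\Omega|=0$. Thus $m$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CylThm}]
At $R=R_c$, Theorems \ref{Exist} and \ref{Rigid} show that the cylinder is the only minimiser. Let $E$ be a minimiser with $R>R_c$ and put $\theta=R_c/R$. By Lemma \ref{Scale},
\[
\Per(E^\theta)\leq\theta^{d-s}\Per(E)\leq\theta^{d-s}\Per(\Cyl_R)=\Per(\Cyl_{R_c}).
\]
So $E^\theta$ is a cylinder, and hence so is $E$. The rest is Corollary \ref{Unstable}.
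\end{proof}

\begin{proof}[Proof of Corollary \ref{ContCor}]
We have $\fint\Psi(m)\leq1/(\sigma(1-\sigma))$, so the profiles are uniformly integrable by \eqref{Basic} and \eqref{Dyadic}. They are monotone on $(0,\pi)$, hence precompact in $L^1$. By Fatou's lemma every limit satisfies \eqref{Basic} at $R=R_c$, and it equals $1$ by Theorem \ref{Rigid}.
\end{proof}

\section{Unduloids and Drops}\label{SecShape}
In this section we prove Theorem \ref{ShapeThm} by comparing a minimiser with balls, first from inside and then from outside. Constants may now depend on $\delta$.

Let $F\subset F'$ be periodic, and let $A$ be the part of $F'\setminus F$ in one period. Then $\Per(F')-\Per(F)=\K(A,\R^n\setminus F')-\K(A,F)$, and so
\begin{equation}\label{AddRemove}
P_n(A)-2\K(A,F'\setminus A)\leq\Per(F')-\Per(F)\leq P_n(A)-2\K(A,F).
\end{equation}
Likewise, for disjoint bounded sets,
\begin{equation}\label{Union}
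P_n(A\cup G)-P_n(G)=P_n(A)-2\K(A,G).
\end{equation}
Let $\Xi$ be a standard Gaussian vector in $\R^n$. By \eqref{Heat}, the interaction of a point $z$ with a set $G$ is
\begin{equation}\label{Point}
\K(z,G):=c_{n,s}\int_G\frac{dz'}{|z-z'|^{n+s}}=c_s\int_0^\infty\mathbb P\big(z+\sqrt{2t}\,\Xi\in G\big)\frac{dt}{t^{1+s/2}}.
\end{equation}
The lower bound for $\Theta$ in Lemma \ref{Kernel} reads
\begin{equation}\label{cs}
c_sd^s\leq Cs(1-s)\bar\gamma_d.
\end{equation}

\begin{lemma}\label{Wide}
Let $E$ be a minimiser with $\pi\leq R\leq R_c$, and put $l=Rd^{-3/4}$. Then $\fint\Psi(m)\leq C\log d$, and $r\geq4^{-1/d}R$ on $(-l,l)$.
\end{lemma}

\begin{proof}
We have $\pi^2/d^2\leq\eps\leq2/d$. If $2^j\geq d^2$, the logarithm in \eqref{Dyadic} is at least $cj$. The other indices contribute at most $C\log d$ to $S_2$. By \eqref{Basic} and \eqref{Tail},
\[
S_2\leq C\log d+\frac Cd(1+S_2).
\]
Hence $\fint\Psi(m)\leq C\log d$ and $\I(m)\leq C\Lambda d^{-1}\log d$.

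Let $w_0=w(\frac14)$. If $w_0\leq\frac12$, we sum Lemma \ref{Band} over $\mu=2^j$, $j\geq-2$. Since $\sum\mu\,w(2\mu)\geq\frac12\fint(m-\frac12)_+\geq\frac14$, this gives $\eps/w_0^2\leq Cd^{-1}\log d$. The same bound is clear if $w_0>\frac12$. Thus $l^2=\eps\sqrt d=o(w_0^2)$, and $m>\frac14$ on $(-l,l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ShapeThm}(1)]
Let $E$ be a minimiser. It is not a cylinder, so we need only show that $\inf r>0$.

If $F\supset E$ is periodic, we may contract it in $y$ to the volume of $E$. By Lemma \ref{Scale}, $\Per(F)\geq(|F_0|/|E_0|)^{1-\sigma}\Per(E)$. With \eqref{Split} and Lemma \ref{Wide}, it follows that as $|F_0\setminus E_0|\to0$
\begin{equation}\label{Mult}
\liminf\frac{\Per(F)-\Per(E)}{|F_0\setminus E_0|}\geq\frac{\bar\gamma_d}{R^s}\fint m^{1-\sigma}\geq\frac{\bar\gamma_d}{R^s}\Big(1-\frac{Cs\log d}d\Big).
\end{equation}

Fix $\eta>0$ with $(1-2\sqrt\eta)(\pi+\delta)>\pi$, and set $\rho=(1+\eta)R$ and $\xi_0=2\sqrt\eta R$. For $\xi\geq\xi_0$, let $B_\xi$ be the ball of radius $\rho$ centred at $(0,-\xi)$. For large $d$ its slices at $x\geq-l$ have radius at most $4^{-1/d}R$. Put
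\[
A_\xi=(B_\xi\cap\{0<x<2\pi\})\setminus E.
\]
Since $\rho-\xi_0>\pi$, it is enough to prove that $|A_{\xi_0}|=0$.

Suppose not. The function $|A_\xi|$ is continuous, nonincreasing and eventually zero, so it has a first zero $\xi_*>\xi_0$. As $\xi\uparrow\xi_*$ we have $0<|A_\xi|\to0$, and almost every point of $A_\xi$ is within $\xi_*-\xi$ of $\partial B_\xi$. Let $F$ be the union of $E$ and the periodic translates of $A_\xi$. By Lemma \ref{Wide},
\[
B_\xi\setminus A_\xi\subset E\cup Q_\xi,\qquad Q_\xi=B_\xi\setminus\{-l<x<2\pi+l\}.
\]
Hence \eqref{AddRemove} and \eqref{Union} give
\begin{equation}\label{Inner}
\Per(F)-\Per(E)\leq P_n(B_\xi)-P_n(B_\xi\setminus A_\xi)+2\K(A_\xi,Q_\xi).
\end{equation}
By the isoperimetric inequality, the difference of the first two terms is at most $(\bar\gamma_n\rho^{-s}+o(1))|A_\xi|$ as $\xi\uparrow\xi_*$.

For the last term, consider $\K(z,B_\xi\cap\{|x'-x|\geq l\})$, which is continuous in $z=(y,x)$. Let $z\in\partial B_\xi$, with unit normal $\nu$, and write $t=\eps\tau$. The probability of moving at least $l$ in the $x$ direction is at most $2t/l^2=2\tau d^{-1/2}$. Landing in $B_\xi$ requires $\sqrt{2t}|\Xi|^2<2\rho|\Xi\cdot\nu|$. By Markov's inequality this has probability at most
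\[
\frac{2\rho^2}t\,\E\frac{(\Xi\cdot\nu)^2}{|\Xi|^4}=\frac{2\rho^2}{t\,n(n-2)}\leq\frac C\tau.
\]
Splitting \eqref{Point} at $\tau=d^{1/4}$ and using \eqref{cs}, we find that the interaction is at most $Cs\bar\gamma_dR^{-s}d^{-1/4}$.

We divide \eqref{Inner} by $|A_\xi|$, let $\xi\uparrow\xi_*$ and compare with \eqref{Mult}. By \eqref{GamComp},
\[
1\leq(1+\eta)^{-s}+Csd^{-1/4}\leq1-\frac{s\eta}2+Csd^{-1/4}.
\]
This is false for large $d$.
\end{proof}

We turn to $R\leq\pi-\delta$. Let $\rho_0$ be the radius of the $n$-ball of volume $V=|E_0|$, so that $\rho_0\leq\pi-\delta/2$ for large $d$. Set
\[
\alpha=\frac{\delta\rho_0}{50},\qquad r_1=r(\alpha),\qquad l=\frac{\rho_0}{\sqrt d},\qquad\vartheta=\frac sd\,\bar\gamma_d\,\rho_0^{-s},
\]
and let $B$ be the ball of radius $(r_1^2+l^2)^{1/2}$ centred at $(0,2\alpha)$. From $2\alpha\omega_dr_1^d\leq V$ and $\omega_n\leq C\omega_d/\sqrt d$ we get
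\begin{equation}\label{Thin}
(r_1/\rho_0)^d\leq Cd^{-1/2},\qquad|B|\leq Cd^{-1/2}V,\qquad B\subset\{x<\pi-2\alpha\}.
\end{equation}

\begin{lemma}\label{Errors}
With this notation:
\begin{enumerate}
\item $\K(\Cyl_\rho\cap\{x>0\},\Cyl_\rho\cap\{x<0\})\leq C\vartheta\rho_0\,\omega_d\rho^d$ for $\rho\leq\rho_0$;
\item $\K(z,E\cap\{|x'-x|\geq\alpha\})\leq\vartheta$ for every $z=(y,x)$;
\item $\K(z,(E\setminus B)\cap\{\alpha<x'\leq2\alpha\})\leq\vartheta$ if $z\notin B$, $x>2\alpha$ and $|y|\leq\rho_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be the indicator of the $d$-ball of radius $\rho$. The left hand side of (1) equals
\[
c_s\int_0^\infty\langle\phi,e^{t\Delta}\phi\rangle\sqrt{t/\pi}\;t^{-1-s/2}\,dt.
\]
The function $\langle\phi,e^{t\Delta}\phi\rangle$ is decreasing, and its integral is $\langle\phi,(-\Delta)^{-1}\phi\rangle=2\omega_d\rho^{d+2}/(d^2-4)$. It is therefore at most $\omega_d\rho^d\min(1,C\rho^2/(d^2t))$. Now (1) follows from \eqref{cs}.

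For (2) and (3) we use \eqref{Point}. Put $t_1=3\rho_0^2/d$. As $\omega_d\leq(2\pi e/d)^{d/2}$, for $t\geq t_1$ we have
\[
\mathbb P(z+\sqrt{2t}\,\Xi\in E)\leq V(4\pi t)^{-d/2}\big((4\pi t)^{-1/2}+1\big)\leq C\Big(\frac{t_1}{2t}\Big)^{d/2}.
\]
For $t\leq t_1$, the probability in (2) is at most $2e^{-\alpha^2/4t}$.

In (3), the target lies in $\{|y'|\leq r_1,\ x'\leq2\alpha-l\}$. Put $u=x-2\alpha$ and $t_0=(u+l)^2d^{-1/2}\geq\rho_0^2d^{-3/2}$. For $t\leq t_0$ the probability is at most $e^{-(u+l)^2/4t}$. For $t_0\leq t\leq t_1$ we use $|y|^2\geq r_1^2-u^2$. Let $\Xi'$ be the $\R^d$ component of $\Xi$ and $\Xi_1$ its component along $y$. Then $|y+\sqrt{2t}\,\Xi'|\leq r_1$ forces
\[
|\Xi'|^2\leq\sqrt d+2d^{3/4}|\Xi_1|,
\]
which has probability at most $Ce^{-c\sqrt d}$. In both cases the integral in \eqref{Point} is at most $Cc_s\rho_0^{-s}d\,e^{-c\sqrt d}$. By \eqref{cs} this is less than $\vartheta$ for large $d$.
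\end{proof}

\begin{proof}[Proof of Theorem \ref{ShapeThm}(2)]
The periodic array of balls of radius $\rho_0$ is a competitor, so $\Per(E)\leq\gamma_n\rho_0^{-s}V$. If $F\subset E$ is periodic, we may dilate it in $y$ to the volume of $E$, and Lemma \ref{Scale} gives $\Per(F)\geq\Per(E)|F_0|/V$. By \eqref{AddRemove} and \eqref{GamComp}, each $A\subset E$ of finite perimeter that lies in one period satisfies
\begin{equation}\label{Remove}
P_n(A)-2\K(A,E\setminus A)\leq\big(\bar\gamma_d\rho_0^{-s}+C\vartheta\big)|A|.
\end{equation}

We first take $A_1=E\cap\{2\alpha<x<2\pi-2\alpha\}$. Slicing as in \eqref{Slices} and using \eqref{Thin},
\[
P_n(A_1)\geq\gamma_dr_1^{-s}|A_1|\geq\Big(\bar\gamma_d\rho_0^{-s}+\vartheta\big(\tfrac12\log d-C\big)\Big)|A_1|.
\]
Here we may assume $r_1>0$, since otherwise there is nothing to prove. By Lemma \ref{Errors}(1) and (2),
\[
\K(A_1,E\setminus A_1)\leq C\vartheta\rho_0\omega_dr_1^d+\vartheta|A_1|\leq C\vartheta V.
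\]
Thus \eqref{Remove} gives $|A_1|\leq CV/\log d$.

Next we take $A_2=(E\cap\{2\alpha<x<\pi\})\setminus B$. Let $z\in A_2$ and $z'\in E\setminus(A_2\cup B)$ satisfy $|x-x'|<\alpha$. Then either $\alpha<x'\leq2\alpha$, or the two points lie in the cylinder of radius $r(\pi-\alpha)$, on opposite sides of $\{x=\pi\}$. By \eqref{Thin} we have $|A_2|\geq\alpha\omega_dr(\pi-\alpha)^d$, so Lemma \ref{Errors} gives
\[
\K(A_2,E\setminus A_2)\leq\K(A_2,B)+C\vartheta|A_2|.
\]
Let $\rho_2$ be the radius of the $n$-ball of volume $|B|+|A_2|\leq CV/\log d$. By \eqref{Union}, the isoperimetric inequality and the concavity of $P_n$ on balls as a function of volume,
\[
P_n(A_2)-2\K(A_2,B)\geq\bar\gamma_n\rho_2^{-s}|A_2|\geq\Big(\bar\gamma_d\rho_0^{-s}+\vartheta\big(\tfrac12\log\log d-C\big)\Big)|A_2|.
\]
For large $d$ this is compatible with \eqref{Remove} only if $|A_2|=0$. By \eqref{Thin}, $r$ then vanishes on $(\pi-2\alpha,\pi)$.
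\end{proof}

\appendix

\section{The Radial Kernel}\label{App}
\begin{proof}[Proof of Lemma \ref{Kernel}]
Let $q=(d-1)/2$. The variable $U$ has density $\Gamma(2q)\Gamma(q)^{-2}(u(1-u))^{q-1}$ on $(0,1)$. We substitute $u=\tau X/d^2$ in \eqref{Beta} and use the duplication formula. This gives
\[
\beta(\tau)=\frac{b(\tau)}{\sqrt{4\pi\tau}},\qquad b(\tau)=\E\Big(1-\frac{\tau X}{d^2}\Big)_+^{q-1},
\]
where $X$ has density $X^{q-1}e^{-X}/\Gamma(q)$. Both $b$ and $\tau^{-1/2}$ are nonnegative, decreasing and convex, so $\beta$ is too. Since $d^2/8\leq q(q-1)\leq d^2/4$ for large $d$,
\[
1-\frac\tau4\leq b(\tau)\leq\Big(1+\frac{\tau(q-1)}{d^2}\Big)^{-q}\leq\Big(1+\frac\tau{24}\Big)^{-3}.
\]
By the law of large numbers $b(\tau)\to e^{-\tau/4}$, and the convergence is uniform because $b$ is monotone. This proves the first point.

Put
\[
\Lambda_\infty=\int_0^\infty\frac{\tau^{-s/2}e^{-\tau/4}}{\sqrt{4\pi\tau}}\,d\tau=\frac{\Gamma(1-s)}{\Gamma(1-s/2)}.
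\]
This is comparable to $\int_0^1\tau^{-(1+s)/2}d\tau=2/(1-s)$. The bounds on $b$ now give $\Lambda/\Lambda_\infty\to1$, uniformly in $s$, as well as the third point. By \eqref{Gam},
\[
\frac\Theta{\Lambda_\infty}=\Big(\frac2d\Big)^s\,\frac{\Gamma(\frac{d+s}2)}{\Gamma(\frac{d-s}2)}\to1,
\]
which gives the second point.

Finally, $\tau^{d/2}\beta(\tau)$ is increasing by \eqref{Beta}, so $0\leq\chi\leq\frac12$. Integration by parts gives $\int\chi\,d\varpi=(1-s/2)/d$.
\end{proof}

\end{document}
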